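# The exact cost of making a linear code LCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlet, Mesnager, Tang and Qi proved that every linear code is equivalent to an LCD code, except in the binary, ternary and quaternary Hermitian cases, where the statement is false. We extend their theorem to these cases with the smallest possible loss in length and distance. Every $[n,k,d]$ code with hull dimension $h$ can be converted into an LCD $[n+a,k,\ge d-c]$ code whenever $2a+3c\ge h$. Conversely, in each exceptional case, such an LCD code exists for all codes of dimension $k$ only if $2a+3c\ge k$. (For binary codes with $c>0$ we prove the converse for $k\ge80$.) Thus the worst-case cost of the LCD property is exactly $\lceil k/2\rceil$ in length, or exactly $\lceil k/3\rceil$ in minimum distance. We also obtain a Plotkin-type bound involving the hull, and the exact parameters of optimal LCD codes in families of unbounded dimension.

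## 1. Introduction

Let $\mathbb F$ be the field with $q$ elements, of characteristic $p$. Equip $\mathbb F^n$ with the form $\sum_i x_i\overline{y_i}$, where $\bar u=u$ (the Euclidean case) or $\bar u=u^{\sqrt q}$ (the Hermitian case). All codes are linear. The *hull* of a code $C$ is $C\cap C^\perp$, and $C$ is *LCD* if its hull is zero.

The *exceptional cases* are Euclidean $q=2$, Euclidean $q=3$ and Hermitian $q=4$. They are exactly the cases in which $u\bar u=1$ for all $u\ne0$. From now on, "$q=4$" refers to the Hermitian form.

Write $d(n,k)$ for the largest minimum distance of an $[n,k]$ code. Write $n(k,d)$ for the smallest length of a code of dimension $k$ and distance at least $d$. Define $d_{\rm LCD}$ and $n_{\rm LCD}$ in the same way for LCD codes, and put $\theta_k=(q^k-1)/(q-1)$.

### 1.1 Previous results

Carlet, Mesnager, Tang and Qi [1] and Pellikaan [2] (joint version: [3]) proved that, outside the exceptional cases, every code is monomially equivalent to an LCD code. Hence $d_{\rm LCD}(n,k)=d(n,k)$ there. In the exceptional cases the hull dimension is invariant under equivalence, and the question becomes how much must be lost.

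*Conversions.* Let $C$ be an $[n,k,d]$ code with hull dimension $h$.

- Appending coordinates gives an LCD $[n+h,k,\ge d]$ code [1, 3]. An, Hong, Kim and Lim [4] showed that appending fewer than $h$ coordinates never suffices.
- Li, Shi and Liu [5] obtained an LCD $[n-h,k-h,\ge d]$ code by shortening and, when $h<d$, an LCD $[n-h,k,\ge d-h]$ code by puncturing.

Combining these operations gives an LCD $[n+a,\ge k-b,\ge d-c]$ code when
$$a+2b+2c\ge h. \tag{1}$$
I know of no general conversion with better coefficients.

*Obstructions.* Araya, Harada and Saito [6, 7] showed that replicated simplex codes and certain other Griesmer codes have no LCD counterpart with the same parameters. The function $d_{\rm LCD}(n,k)$ has been determined for all $n$ in small dimensions: see [6, 8] for binary $k\le5$, [6] for ternary $k\le3$, and [9] for quaternary $k\le3$. Most binary lengths are settled for $k=6$ in [10], where the gap $d-d_{\rm LCD}$ is at most $2$. Kang and Xiong [11] give recent linear programming bounds. I know of no earlier proof that the gap is unbounded.

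### 1.2 New results

**Theorem 1 (conversion).** Let $C$ be an $[n,k,d]$ code with hull dimension $h$, over any finite field and with either form. Let $a,b,c\ge0$ be integers with $b<k$. Then there is a code with parameters $[n+a,\ge k-b,\ge d-c]$ and hull dimension $\max(0,h-2a-3b-3c)$. Its dimension is exactly $k$ if $b=0$. In particular, it is LCD when
$$2a+3b+3c\ge h .$$

This improves all three coefficients of (1). The trade-off between length and distance is best possible, whatever construction is used.

**Theorem 2 (optimality).** Fix an exceptional case and integers $k\ge1$ and $a,c,j\ge0$. If $q=2$, assume that $c=0$ or $k\ge80$. The following are equivalent.

1. Whenever an $[n,k,d]$ code exists, so does an $[n+a,k,\ge d-c]$ code with hull dimension at most $j$.
2. $2a+3c+j\ge k$.

**Corollary 3.** The worst-case cost of the LCD property in dimension $k$ is as follows. The first row is the theorem of [1–3].

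| Case | $\max_d\,\bigl(n_{\rm LCD}(k,d)-n(k,d)\bigr)$ | $\max_n\,\bigl(d(n,k)-d_{\rm LCD}(n,k)\bigr)$ |
|---|---|---|
| not exceptional | $0$ | $0$ |
| $q=3$ or $q=4$ | $\lceil k/2\rceil$ | $\lceil k/3\rceil$ |
| $q=2$ | $\lceil k/2\rceil$ | $\lceil k/3\rceil$ for $k\ge80$ |

For $q=2$ and $k<80$, the last entry lies between $\lceil k/4\rceil$ and $\lceil k/3\rceil$.

The proof also gives a bound valid for all lengths and distances.

**Theorem 4 (Plotkin bound with hull).** In an exceptional case, every $[n,k,d]$ code with $k\ge3$ and hull dimension $h$ satisfies
$$(q-1)n-qd+\left\lceil \frac d{q^{k-1}}\right\rceil\ \ge\ \begin{cases}(k-h)/2,&q=2,\\ k-h,&q=3,4.\end{cases}$$

**Corollary 5 (exact values).** Let $k\ge3$, $t\ge1$ and $0\le a<k/2$ be integers. Then
$$\begin{aligned}
n_{\rm LCD}(k,tq^{k-1})&=t\theta_k+\lceil k/2\rceil &&(q=2,3,4),\\
d_{\rm LCD}(t\theta_k+a,k)&=tq^{k-1}-\lceil (k-2a)/3\rceil &&(q=3,4),\\
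d_{\rm LCD}(2^{k-1}+a,k)&=2^{k-2}-\lceil (k-2a)/3\rceil &&(q=2,\ k\ge80).
\end{aligned}$$

Let $\alpha(\delta)$ be the supremum of the limiting rates of code sequences with $n\to\infty$ and $\liminf d/n\ge\delta$. Define $\alpha_{\rm LCD}(\delta)$ likewise.

**Corollary 6.** Over every finite field,
$$\alpha_{\rm LCD}(\delta)\ge\alpha(\delta)-\tfrac13\min\{\alpha(\delta),1-\alpha(\delta)\}.$$

Condition (1) gives this only with $\frac12$ in place of $\frac13$. The extremal codes behind Theorem 2 have rate tending to zero, so we do not decide whether $\alpha_{\rm LCD}=\alpha$ in the exceptional cases. We also do not claim that the coefficient of $b$ in Theorem 1 is optimal.

**Conventions.** The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. We view a $k$-dimensional code as a $k$-dimensional space $V$ together with coordinate forms $\ell_1,\dots,\ell_n\in V^*$ whose common kernel is zero. Then
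$$\operatorname{wt}(x)=\sum_i[\ell_i(x)\ne0],\qquad B(x,y)=\sum_i\ell_i(x)\overline{\ell_i(y)}.$$
The hull is the radical of $B$, so $\operatorname{rank}B=k-h$. Restricting a form to a hyperplane lowers its rank by at most $2$, since it deletes one row and one column of a suitable Gram matrix.

## 2. The conversion

**Lemma 7.** Let $B$ have radical $R$. Let $\lambda=(\lambda_1,\dots,\lambda_s)$ be a row of linear forms whose restrictions to $R$ are independent. Let $M=\overline M^{\,T}$ be an invertible $s\times s$ matrix. Then the radical of
$$B'(x,y)=B(x,y)+\lambda(x)\,M\,\overline{\lambda(y)}^{\,T}$$
is $R\cap\ker\lambda$, which has dimension $\dim R-s$.

*Proof.* Clearly $R\cap\ker\lambda$ lies in the radical of $B'$. Conversely, let $x$ lie in that radical. Test against $y\in R$. Since $\lambda(R)=\mathbb F^s$, we get $\lambda(x)M=0$, so $\lambda(x)=0$. Then $B(x,\cdot)=B'(x,\cdot)=0$, so $x\in R$. ∎

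Suppose that the hull $R$ has dimension $h\ge1$. Choose a coordinate form $\ell$ that is nonzero on $R$. We use four operations. The first three are known [1, 5], and the gain comes from the fourth.

**Extension.** Append a copy of $\ell$. By Lemma 7 with $M=(1)$, this gives an $[n+1,k,\ge d]$ code with hull dimension $h-1$.

**Puncturing.** Delete $\ell$. By Lemma 7 with $M=(-1)$, the new radical is $R\cap\ker\ell$. A vector killed by all remaining coordinates lies in this radical, so it is also killed by $\ell$, and hence is zero. We get an $[n-1,k,\ge d-1]$ code with hull dimension $h-1$.

**Shortening.** Restrict to $\ker\ell$ and delete $\ell$. Since $V=\ker\ell+R$, the rank of $B$ is unchanged. We get an $[n-1,k-1,\ge d]$ code with hull dimension $h-1$.

**Splitting** (for $h\ge2$). Choose $\beta\in V^*$ such that $\ell$ and $\beta$ are independent on $R$. Replace the coordinate $\ell$ by the two coordinates
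$$\beta\quad\text{and}\quad \ell-\beta .$$
If $\ell(x)\ne0$, then at least one new coordinate is nonzero at $x$, so no weight decreases. The form $B$ changes as in Lemma 7, with
$$\lambda=(\ell,\beta),\qquad M=\begin{pmatrix}0&-1\\-1&2\end{pmatrix},\qquad\det M=-1.$$
We get an $[n+1,k,\ge d]$ code with hull dimension $h-2$.

*Proof of Theorem 1.* Shorten $b$ times, puncture $c$ times, and then split $a+b+c$ times. If a splitting is due when the hull has dimension $1$, use an extension instead. Stop as soon as the hull is zero.

The full sequence of operations lowers the hull dimension by $b+c+2(a+b+c)$, so the final hull dimension is $\max(0,h-2a-3b-3c)$. The length is at most $n+a$, the dimension has dropped by at most $b$, and the distance by at most $c$. Append zero coordinates to reach length $n+a$. ∎

Outside the exceptional cases one may instead replace $\ell$ by $u\ell$ with $u\bar u\notin\{0,1\}$. Lemma 7 with $M=(u\bar u-1)$ then recovers the theorem of [1] after $h$ steps.

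**In Sections 3–5 we are always in an exceptional case.**

## 3. Nonnegative signed weights

A *signed weight* on $V$ is a function
$$W(x)=m_0+\sum_i m_i\,[\ell_i(x)\ne u_i],\qquad m_0,m_i\in\mathbb Z,\quad \ell_i\in V^*,\quad u_i\in\mathbb F .$$
Its *form* is $B_W(x,y)=\sum_i m_i\ell_i(x)\overline{\ell_i(y)}$. We have
$$W(x+y)-W(x)-W(y)+W(0)\equiv
\begin{cases}2B_W(x,y)\pmod 4,&q=2,\\ B_W(x,y)+\overline{B_W(x,y)}\pmod p,&q=3,4.\end{cases}\tag{2}$$
It suffices to check this for one term $[\ell(x)\ne u]$. For $q=2$, the left side is $\pm2$ if $\ell(x)=\ell(y)=1$, and is $0$ otherwise. For $q=3,4$, expand using $[v\ne0]\equiv v\bar v\pmod p$.

For $q=3,4$, the $\mathbb F_p$-valued pairing $(s,u)\mapsto\bar su+s\bar u$ on $\mathbb F$ is nondegenerate. Applying (2) to all multiples $sy$ of $y$ therefore determines $B_W(x,y)$. For $q=2$, (2) determines it directly. Thus $B_W$ depends only on the function $W$. It is additive in $W$, and it vanishes if $W$ is constant modulo $4$ (for $q=2$) or modulo $p$ (for $q=3,4$).

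The restriction of $W$ to an affine subspace $x_0+U$, viewed as the function $y\mapsto W(x_0+y)$ on $U$, is a signed weight with form $B_W|_U$.

**Lemma 8.** Let $W\ge0$ be a signed weight with mean $\mu$ over $V$, and let $r=\operatorname{rank}B_W$. Then $r\le4\mu$ if $q=2$, and $r\le q\mu$ if $q=3,4$.

The proof passes repeatedly to a hyperplane of smaller mean. This device is familiar from the study of MaxLin above average [12]. Here we must also track the form.

*Proof.* Write $B=B_W$. Let $\mathcal P$ be a set of representatives of the nonzero linear forms up to scalars. Grouping terms gives
$$W(x)=m+\sum_{\ell\in\mathcal P}g_\ell(\ell(x)),\qquad m\in\mathbb Z,\quad g_\ell:\mathbb F\to\mathbb Z.$$
Call $\ell$ *active* if $g_\ell$ is not constant. In that case
$$\delta_\ell=\sum_{u\in\mathbb F}\bigl(g_\ell(u)-\min g_\ell\bigr)$$
is a positive integer. Call the affine hyperplane $\{\ell=u\}$ *low* if $u$ minimizes $g_\ell$. Every other member of $\mathcal P$ is uniformly distributed on this hyperplane. So the mean $\mu'$ of $W$ on a low hyperplane satisfies
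$$q\mu'=q\mu-\delta_\ell\le q\mu-1.\tag{3}$$

We use induction on $\dim V$. If no form is active, then $W$ is constant, $r=0$ and $\mu\ge0$. This covers $\dim V=0$.

Let $q=2$. Restriction to a low hyperplane of an active form gives $r-2\le4\mu'\le4\mu-2$, as required.

Now let $q=3,4$, and let $R$ be the radical of $B$. Put $\varepsilon(W)=0$ if $W$ is invariant under all translations by $R$, and $\varepsilon(W)=1$ otherwise. We prove by induction the stronger inequality
$$r+\varepsilon(W)\le q\mu.\tag{4}$$
It holds for constant $W$, so assume that some form is active.

*Case 1: some active $\ell$ is nonzero on $R$.* Then $V=\ker\ell+R$, so $B|_{\ker\ell}$ has rank $r$. Induction on a low hyperplane gives $r\le q\mu-1$, which implies (4).

*Case 2: every active form vanishes on $R$.* Then $\varepsilon(W)=0$. Choose an active $\ell$. As it vanishes on $R$, we can write $\ell=B(\cdot,z)$ for some $z\in V$. There are three subcases.

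- Suppose that $\ell(z)\ne0$. Then $V=\ker\ell\oplus\mathbb Fz$ is an orthogonal sum, and $B|_{\ker\ell}$ has rank $r-1$. Induction and (3) give $r-1\le q\mu-1$.

- Suppose that $\delta_\ell\ge2$. Induction and (3) give $r-2\le q\mu-2$.

- Suppose that $\ell(z)=0$ and $\delta_\ell=1$. Then $z$ lies in the radical of $B|_{\ker\ell}$, and $\ell$ has exactly $q-1\ge2$ low hyperplanes. For $\ell(x)=u$ and $s\in\mathbb F$, formula (2) gives
$$W(x+sz)-W(x)\equiv \bar su+s\bar u+W(sz)-W(0)\pmod p.$$
By nondegeneracy of the pairing, there is at most one $u$ for which the right side vanishes for all $s$. So on some low hyperplane the restriction $W'$ is not invariant under $\mathbb Fz$, and $\varepsilon(W')=1$. Applying (4) to $W'$ gives $(r-2)+1\le q\mu-1$.

In each subcase $r\le q\mu$, which is (4). ∎

## 4. Codes with parameters near a simplex code

The simplex code has one coordinate for each $\ell\in\mathcal P$. Its weight function is
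$$\sigma(x)=\sum_{\ell\in\mathcal P}[\ell(x)\ne0]=q^{k-1}[x\ne0].$$
Repeating it $t$ times gives a $[t\theta_k,k,tq^{k-1}]$ code. Subtracting simplex codes, and restricting to the kernel of a heavily repeated coordinate, have been used for LCD codes of small dimension in [6, 10].

**Proposition 9.** Let $t\ge1$, $c\ge0$ and $a$ be integers, and assume that $k\ge3$ or $p\mid t$. Every $[t\theta_k+a,\ k,\ \ge tq^{k-1}-c]$ code with hull dimension $h$ satisfies
$$k-h\le\begin{cases}2a+4c,&q=2,\\ 2a+3c,&q=3,\\ \min\{3a+4c,\ 2a+3c\},&q=4.\end{cases}$$

*Proof.* The form of $t\sigma$ is zero. For $k\ge3$ this follows from (2), and for $p\mid t$ it follows from additivity. Hence $w=\operatorname{wt}-t\sigma$ has a form of rank $k-h$. Also $w\ge-c$ everywhere, including at $0$, and we can write
$$w(x)=\sum_{\ell\in\mathcal P}m_\ell[\ell(x)\ne0],\qquad m_\ell\in\mathbb Z,\qquad e:=\sum_{\ell\in\mathcal P} m_\ell.\tag{5}$$
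Here $e\le a$, the difference being the number of identically zero coordinates. The nonnegative signed weight $w+c$ has mean $\mu$ with
$$q\mu=(q-1)e+qc\le(q-1)a+qc.$$
Lemma 8 gives all the stated bounds except $2a+3c$ for $q=4$.

For that bound, we show that every function $w\ge-c$ of the shape (5) over $\mathbb F_4$ satisfies
$$r:=\operatorname{rank}B_w\le2e+3c.$$
We use induction on $\dim V$, the case of dimension $0$ being trivial.

Suppose that some $m_\ell>0$, and restrict to $\ker\ell$. The other members of $\mathcal P$ remain nonzero there. After regrouping, the restriction has the shape (5) with total $e-m_\ell\le e-1$. Thus $r-2\le2(e-1)+3c$.

Otherwise all $m_\ell\le0$. Then $B_w$ is a sum of $-e$ forms of rank one, so $r\le-e$. Lemma 8 applied to $w+c$ gives $r\le3e+4c$. Therefore
$$r\le\tfrac14(-e)+\tfrac34(3e+4c)=2e+3c.\qquad ∎$$

*Proof of Theorem 4.* Put $t=\lceil d/q^{k-1}\rceil$, $a=n-t\theta_k$ and $c=tq^{k-1}-d\ge0$. Then $(q-1)a+qc=(q-1)n-qd+t$. Apply Proposition 9. ∎

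## 5. Binary codes with parameters near a Reed–Muller code

For $q=2$, Proposition 9 gives the coefficient $4$ for $c$. To obtain the sharp coefficient $3$, we use the parameters $[2^{k-1},k,2^{k-2}]$ of the first-order Reed–Muller code.

For an integer $e$, possibly negative, let $\binom ei$ be the coefficient of $T^i$ in $(1+T)^e$. The next lemma builds on the classical Cauchy–Binet argument for the parity of the number of bases of a binary matroid.

**Lemma 10.** Let $X$ be a binary code of dimension $m$, and let $e\in\mathbb Z$. The sum
$$\sum_{x\in X}\binom{\operatorname{wt}(x)-e}{i}$$
is even for $0\le i<m$. For $i=m$, it is odd if and only if $X$ is LCD.

*Proof.* First let $e=0$, and let $G$ be a generator matrix. The sum counts pairs $(x,I)$ in which $I$ is a set of $i$ coordinates and $x$ equals $1$ throughout $I$. Let $G_I$ be the corresponding submatrix of $G$.

For fixed $I$, the number of such $x$ is $0$ or $2^{m-\operatorname{rank}G_I}$. This number is even unless $i=m$ and $G_I$ is invertible, in which case it is $1$. So the sum is even for $i<m$. For $i=m$, its value modulo $2$ is
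$$\sum_{|I|=m}(\det G_I)^2=\det(GG^T),$$
by Cauchy–Binet. This is nonzero exactly when $X$ is LCD.

The general case follows from $\binom{w-e}{i}=\sum_{i'=0}^{i}\binom{-e}{i-i'}\binom w{i'}$. ∎

**Proposition 11.** Let $k\ge80$ and $a,c\ge0$ be integers. Every binary $[2^{k-1}+a,\ k,\ \ge2^{k-2}-c]$ code with hull dimension $h$ satisfies $k-h\le2a+3c$.

*Proof.* We may assume that $2a+3c\le k-1$. Put
$$N=2^k,\quad n=\frac N2+a,\quad d=\frac N4-c,\quad L=n-2d=a+2c,\quad K=L+\frac12 .$$
Then $L\le\frac23(k-1)$ and $K<\frac23k$. Consequently
$$8K^4<2^{(k-1)/3}\le2^{k-1-L}.\tag{6}$$
For the first inequality, note that $8(2k/3)^4<6.5\cdot10^7<2^{26}$ at $k=80$, and that $(1+1/k)^4<2^{1/3}$ for $k\ge80$.

**Step 1: some nonzero codeword has at most $L+4K^4$ zero coordinates.**

We combine positivity of a third moment with a variance argument in the style of Friedgut, Kalai and Naor [13].

For $\ell\in V^*$, including $\ell=0$, let $\nu(\ell)$ be the number of coordinates equal to $\ell$. Define
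$$H(\ell)=\tfrac12-\nu(\ell)+L\,[\ell=0],\qquad \varphi(x)=\frac1N\sum_{\ell\in V^*}H(\ell)(-1)^{\ell(x)}.$$
Since $\sum_\ell\nu(\ell)(-1)^{\ell(x)}=n-2\operatorname{wt}(x)$, we have
$$N\varphi(0)=2c,\qquad N\varphi(x)=2(\operatorname{wt}(x)-d)\quad(x\ne0).\tag{7}$$
Thus $\varphi\ge0$. Fourier inversion, $H(\ell)=\sum_x\varphi(x)(-1)^{\ell(x)}$, now gives
$$|H(\ell)|\le H(0)\le K,\qquad \sum_\ell H(\ell)=2c,\qquad \sum_\ell H(\ell)^3=N\sum_{x,y}\varphi(x)\varphi(y)\varphi(x+y)\ge0 .$$

Put $E=H^2-\frac14$. The values of $H$ lie in $\mathbb Z+\frac12$, so $E\ge0$. For $\ell\ne0$ we have $H(\ell)\le\frac12$, so $E(\ell)=0$ or $H(\ell)<0$. Hence $|H|E=-HE$ away from $\ell=0$. Using $c\le K$, we get
$$\sum_\ell|H|E=2H(0)E(0)-\sum_\ell\Bigl(H^3-\frac H4\Bigr)\le2K\Bigl(K^2-\frac14\Bigr)+\frac c2\le2K^3 .$$
Since $E\le K|H|$, it follows that
$$\sum_\ell E(\ell)^2\le2K^4.\tag{8}$$

Let $S=\sum_x\varphi(x)^2$. By Parseval, $S=\frac1N\sum_\ell H(\ell)^2\ge\frac14$. Choose $z\in V$ maximizing $\varphi$.

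For $y\ne0$, the Fourier coefficient of $E$ at $y$ is $2\sum\varphi(x)\varphi(x')$, summed over unordered pairs $\{x,x'\}$ with $x+x'=y$. All these terms are nonnegative. By (8) and Parseval,
$$\frac{2K^4}N\ \ge\ 4\sum_{\{x,x'\},\,x\ne x'}\varphi(x)^2\varphi(x')^2\ =\ 2\Bigl(S^2-\sum_x\varphi(x)^4\Bigr)\ \ge\ 2S\bigl(S-\varphi(z)^2\bigr).$$
As $S\ge\frac14$, this gives $\frac14-\varphi(z)^2\le4K^4/N$. Dividing by $\frac12+\varphi(z)\ge\frac12$ gives
$$N\varphi(z)\ge\frac N2-8K^4 .$$
By (6), the right side exceeds $k$, and $k>2c$. So $z\ne0$ by (7).

Let $Z$ be the set of coordinates at which $z$ vanishes, and let $s=|Z|$. By (7),
$$s=n-d-\frac{N\varphi(z)}2\le a+c+4K^4\le L+4K^4.\tag{9}$$

**Step 2: $s\le L$.**

Suppose that $s>L$. Write $x_Z$ for the restriction of a codeword $x$ to $Z$. For $x\notin\{0,z\}$,
$$2d\le\operatorname{wt}(x)+\operatorname{wt}(x+z)=n-s+2\operatorname{wt}(x_Z).$$
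Hence $\operatorname{wt}(x_Z)\ge(s-L)/2>0$, and restriction to $Z$ gives an $[s,k-1,\ge(s-L)/2]$ code.

Shorten this code on $L$ coordinates. The result has length $s-L$, dimension at least $k-1-L$, and distance at least half its length. By the Plotkin bound [14, Ch. 2], a binary code of length $m$ and distance at least $m/2$ has at most $2m$ words. With (9), this gives
$$2^{k-1-L}\le2(s-L)\le8K^4,$$
contradicting (6).

**Step 3: $s\le a+c$.**

Let $U=\{x\in V:x_Z=0\}$. This subcode contains $z$ and has codimension at most $s$. Put $D=L-s\ge0$ and $W(x)=\operatorname{wt}(x)-d$. For $x\in U$ we have $\operatorname{wt}(x)+\operatorname{wt}(x+z)=n-s$. Therefore
$$0\le W(x)\le D\qquad(x\in U\setminus\{0,z\}).\tag{10}$$
Also $W(0)=c-N/4$ and $W(z)=a+c-s+N/4$. Since $(1+T)^{N/4}\equiv1+T^{N/4}\pmod 2$ and $k<N/4$, we have
$$\binom{W(0)}i\equiv\binom ci,\qquad\binom{W(z)}i\equiv\binom{a+c-s}i\pmod2\qquad(0\le i\le k).\tag{11}$$

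Suppose that $s>a+c$, or equivalently that $D<c$. Let $X$ be a complement of $\{0,z\}$ in $U$. Its dimension $m$ satisfies
$$m\ge k-1-s\ge(2a+3c)-(L-D)=a+c+D.$$

If $D\ge1$, then $m>c$, so $\sum_{x\in X}\binom{W(x)}c$ is even by Lemma 10. But every term with $x\ne0$ vanishes by (10), and the term with $x=0$ is odd by (11). This is a contradiction.

If $D=0$, then every nonzero word of $X$ has weight $d$. Each coordinate contributes $0$ or $2^{m-1}$ to the total weight $(2^m-1)d$ of $X$. So $2^{m-1}$ divides $d=2^{k-2}-c$. As $m\le k-1$, it also divides $c$. But $m\ge k-1-L$, so (6) gives $2^{m-1}>4K^4>c>0$. This is again a contradiction.

**Step 4: the rank bound.**

By Step 3, both $c$ and $a+c-s$ lie in $[0,D]$, since they are nonnegative and their sum is $D$. By (10) and (11), $\binom{W(x)}i$ is therefore even for all $x\in U$ and all $i$ with $D<i\le k$.

Let $r_U=\operatorname{rank}B|_U$. A complement in $U$ of the radical of $B|_U$ is an LCD code of dimension $r_U$. By Lemma 10, the sum of $\binom{W(x)}{r_U}$ over this code is odd. Hence $r_U\le D$. Since $U$ has codimension at most $s$,
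$$k-h\le r_U+2s\le D+2s=L+s\le(a+2c)+(a+c)=2a+3c.\qquad ∎$$

## 6. Proofs of the remaining statements

*Proof of Theorem 2.* Since $h\le k$, condition 2 implies condition 1 by Theorem 1 with $b=0$.

Conversely, assume condition 1. Apply it to the $p$-fold repeated simplex code, with parameters $[p\theta_k,k,pq^{k-1}]$. For $q=3,4$, Proposition 9 gives $k-j\le2a+3c$. For $q=2$ and every $k$, it gives
$$k-j\le2a+4c,\tag{12}$$
which suffices when $c=0$. For $q=2$ and $k\ge80$, apply condition 1 to the Reed–Muller $[2^{k-1},k,2^{k-2}]$ code and use Proposition 11. ∎

*Proof of Corollary 3.* Appending zero coordinates preserves the LCD property. So the first maximum is the least $a$ for which condition 1 of Theorem 2 holds with $c=j=0$. The second is the least $c$ for which it holds with $a=j=0$. Theorem 2 gives the exceptional rows of the table. For $q=2$ and $k<80$, the upper bound follows from Theorem 1 and the lower bound from (12). ∎

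*Proof of Corollary 5.* Apply Theorem 1 to the $t$-fold simplex code or to the Reed–Muller code. This produces LCD codes at least as good as stated.

An LCD code of length at most $t\theta_k+\lceil k/2\rceil-1$ and distance at least $tq^{k-1}$ would, after padding with zeros, contradict Proposition 9 with $c=0$. For the other two formulas, put $c=\lceil(k-2a)/3\rceil-1\ge0$. Then $2a+3c<k$, so Propositions 9 and 11 exclude any larger minimum distance. ∎

*Proof of Corollary 6.* An $[n,k]$ code has $h\le\min(k,n-k)$. Take a sequence of codes of limiting rate $\rho>0$, and apply Theorem 1 with $a=c=0$ and $b=\lceil h/3\rceil$. The resulting codes are LCD, have the same lengths, and have distances at least as large. Along a subsequence their rates converge to at least $\rho-\frac13\min(\rho,1-\rho)$. Let $\rho$ tend to $\alpha(\delta)$. If $\alpha(\delta)=0$, there is nothing to prove. ∎
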